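\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Deligne--Malgrange lattices at turning points\\ and modules of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

We show that the Deligne--Malgrange lattice of a flat meromorphic connection need not be locally free, even if the polar divisor is smooth and the connection is irreducible. Up to free summands, every germ of a reflexive sheaf which is locally free outside the divisor is such a lattice.

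\bigskip
\centerline{\bf R\'esum\'e}

Nous montrons que le r\'eseau de Deligne--Malgrange d'une connexion m\'eromorphe plate n'est pas toujours localement libre, m\^eme si le diviseur polaire est lisse et la connexion irr\'eductible. \`A des facteurs directs libres pr\`es, tout germe de faisceau r\'eflexif, localement libre hors du diviseur, est un tel r\'eseau.

\bigskip
\centerline{{\bf MSC}(2020): 32C38, 14F10, 34M35, 13D02}
\centerline{{\bf Keywords: }meromorphic connection, canonical lattice, turning point, syzygy}

\section{Introduction}

This paper determines, up to free summands, which modules occur as the canonical lattice of a flat meromorphic connection.

Let $M$ be such a connection on a complex manifold $X$, with poles along a hypersurface $D$. If $D$ has normal crossings and $M$ is regular, Deligne \cite{de} extends $M$ to a vector bundle on $X$. For arbitrary $M$ and $D$, Malgrange \cite{ma1,ma2} constructed a canonical lattice $L(M)\subset M$, now called the Deligne--Malgrange lattice. It gives global good filtrations on holonomic $\mathcal D$-modules \cite{ma2}, and it is a basic tool in the theory of wild harmonic bundles \cite{mo1,mo2}.

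Malgrange's theorem says that $L(M)$ is coherent and reflexive, so it is locally free if $\dim X\le2$. For very singular $D$ one cannot expect more. Indeed, the structure sheaf of a normal finite cover branched along $D$ is a canonical lattice, and it need not be Cohen--Macaulay. The interesting case is that of a divisor with normal crossings. Here $L(M)$ is locally free at every point where $M$ has a good formal structure, see \cite[Theorem 5.3.4]{ke} and \cite{mo2}. The other points of $D$ are called turning points. Kedlaya and Mochizuki showed that they can be removed by blowing up, and applications such as \cite{es,mo3} work on such a blow-up. These results leave open whether $L(M)$ is locally free on $X$ itself. We know of no counterexample in the literature.

Our results are the following. In Theorem 3.2 we give a connection of rank five on $\C^3$, with poles along a plane, whose canonical lattice is not locally free. In Theorem 6.1 we show that no stable local property holds beyond the known ones. Let $D\subset(\C^n,0)$, $n\ge2$, be any hypersurface germ, for example a smooth one. Let $N$ be any reflexive module over $\cO=\cO_{\C^n,0}$ which is locally free outside $D$. Then there is an \emph{irreducible} connection $M$ with poles along $D$ such that
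\[ L(M)\simeq N\oplus\cO^a \quad\mbox{for some } a\ge0. \]

We also prove a global version, without irreducibility (Theorem 6.3). Up to a twist and to summands which are line bundles, every vector bundle on $\PP^n$ is the canonical lattice of an algebraic flat connection on $\Aff^n$.

The proof of Theorem 6.1 has two parts. In section 4 we use exponential integrals to construct a connection whose canonical lattice is, up to free summands, the module of syzygies of the maximal ideal. In section 5 we write $N$, again up to free summands, as the module of syzygies of an ideal with zeros in $D$. Pulling back by generators of this ideal gives $M$.

\section{The canonical lattice}

We first recall the definitions and state the criterion by which we will recognize canonical lattices.

Let $D$ be a reduced hypersurface in a complex manifold $X$. By a connection we mean a locally free $\cO_X(*D)$-module $M$ of finite rank with a flat connection $\nabla$. It is irreducible if it has no $\nabla$-stable submodule of rank strictly between $0$ and the rank of $M$. A lattice is a coherent $\cO_X$-submodule $L$ with $L(*D)=M$.

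Outside a nowhere dense analytic subset of $D$, the formal completion of $M$ along $D$ decomposes, after a ramification, into regular connections twisted by exponentials. Take in each regular factor Deligne's lattice, whose residue has eigenvalues with real part in $[0,1)$. Form the direct sum and pass to Galois invariants. Malgrange's theorem states that there is a unique reflexive lattice $L(M)$ with this completion at the general points of $D$; see \cite[\S3.2]{ma1}, \cite{ma2} and \cite{mo1}.

We only need the simplest case. Near a smooth point of $D$ with local equation $t$, we write $A[[t]]$ for the completion of $\cO_X$ along $D$. Here $A$ is the ring of holomorphic functions on a small polydisc in $D$.

\begin{defi}
A lattice $L$ is diagonal at a smooth point of $D$ if it is free near this point and $L\otimes A[[t]]$ has a basis $(\epsilon_j)$ with $\nabla\epsilon_j=d\phi_j\otimes\epsilon_j$ for some $\phi_j\in A((t))$.
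\end{defi}

\begin{lem}
{\rm i)} A reflexive lattice which is diagonal at a dense set of points of $D$ is equal to $L(M)$.

{\rm ii)} Let $h:X'\to X$ be holomorphic, and assume that the set $D'=h^{-1}(D)$ is a hypersurface. If $y$ is a smooth point of $D'$ and $L$ is diagonal at $h(y)$, then $h^*L$ is diagonal at $y$.
\end{lem}

\pf i) Where $L$ is diagonal, the regular factors are trivial and the $\epsilon_j$ span their Deligne lattices. Hence the analytic set on which $L$ and $L(M)$ differ is nowhere dense in $D$. It has codimension at least two in $X$, and both sheaves are reflexive, so they are equal.

ii) The map $h$ induces a map of the completions along $D$ and $D'$, and we pull back the basis.\epf

We will use the classical formal diagonalization theorem \cite[\S\S11--12]{wa} in the following form.

\begin{lem}
Suppose that a differential module over $\C((z^{-1}))$ has a basis in which $\partial=d/dz$ acts by the matrix $z^s\Delta+z^{-1}\Theta$. Here $s\ge0$, the matrix $\Delta$ is constant and diagonal with distinct entries $\Delta_j$, and $\Theta$ has entries in $\C[[z^{-1}]]$. Then the $\C[[z^{-1}]]$-span of this basis has a basis $(\epsilon_j)$ with
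\[\partial\epsilon_j=\big(\Delta_jz^s+\Theta_{jj}(\infty)z^{-1}\big)\epsilon_j.\]
\end{lem}

\section{A first example}

The functor $M\mapsto L(M)$ does not preserve surjections, and this already leads to a counterexample. Let $W$ be the free $\C[w]$-module with basis $u_0,u_1,u_2$ and connection
\[ \partial u_0=w^7u_1,\qquad \partial u_1=u_2,\qquad \partial u_2=w^8u_1 .\]
The coefficient of $u_0$ defines a horizontal surjection $p:W\to\C[w]$.

\begin{lem}
Pull $W$ back to $\C^2$ by $w=x/t$. The sections
\[ t^{-2}u_1,\qquad tu_0,\qquad xu_0-tu_2 \]
are a basis of a lattice, and $p$ maps them to $0,t,x$. This lattice is diagonal at the points with $t=0$, $x\ne0$, with a diagonal basis which $p$ maps to $0,0,1$.
\end{lem}

\pf The first assertion is clear. Put $e_1=w^2u_1$, $e_2=w^{-2}u_2$ and $e_3=u_0-w^{-1}u_2$. Then
\[ \partial e_1=w^4e_2+2w^{-1}e_1,\qquad \partial e_2=w^4e_1-2w^{-1}e_2,\qquad \partial e_3=e_2 .\]
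The vectors $e_\pm=e_1\pm e_2$ and $e_0=e_3-w^{-4}e_1$ have the same span over $\C[[w^{-1}]]$, and
\[ \partial e_\pm=\pm w^4e_\pm+2w^{-1}e_\mp,\qquad \partial e_0=2w^{-5}e_1 .\]
By 2.3 this span has a basis with $\partial\epsilon_\pm=\pm w^4\epsilon_\pm$ and $\partial\epsilon_0=0$. Since $p$ is horizontal, $p(\epsilon_\pm)=0$. Hence $p(\epsilon_0)$ is a non-zero constant, which we normalize to $1$.

Our three sections are $x^{-2}e_1$, $xe_2+te_3$ and $xe_3$. Where $x\neq0$ they span the same lattice as $e_1,e_2,e_3$.\epf

\begin{thm}
Let $X=\C^3$ with coordinates $t,x_1,x_2$, and let $D=\{t=0\}$. Let $W_i$ be the pullback of $W$ by $w=x_i/t$, and let $M$ be the kernel of $p+p:W_1\oplus W_2\to\cO_X(*D)$. Then $M$ has rank five and
\[ L(M)\simeq\cO_X^3\oplus\ker\big((t,x_1,x_2):\cO_X^3\to\cO_X\big). \]
In particular $L(M)$ is not locally free at the origin.
\end{thm}

\pf Let $L$ be the intersection of $M$ with the sum of the two lattices from 3.1. It is the kernel of $(0,t,x_1,0,t,x_2):\cO_X^6\to\cO_X$, so it is reflexive and has the stated form. Where $x_1x_2\ne0$, its completion has a diagonal basis consisting of the four vectors $\epsilon_\pm$ and the difference of the two vectors $\epsilon_0$. Hence $L=L(M)$ by 2.2. The residue field of $\cO_{X,0}$ has projective dimension three, so the stalk of $L$ at the origin has projective dimension one.\epf

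\section{Exponential integrals}

We now construct a connection with a similar lattice which is not built as an extension. Fix an integer $\sigma\ge2$, and put $s=2\sigma$ and
\[ (a_1,a_2,a_3)=(2\sigma-1,\ \sigma,\ -2),\qquad (m_1,m_2,m_3)=(\sigma+1,\ \sigma-2,\ 4\sigma+1). \]
With indices modulo $3$ we have $m_i=s+a_{i+1}-a_i$. Let $V$ be the free $\C[z]$-module with basis $v_1,v_2,v_3$ and connection $\partial v_i=z^{m_i}v_{i+1}$. Put
\[ \hat V=\bigoplus_i\C((z^{-1}))\,v_i,\qquad e_i=z^{a_i}v_i,\qquad \Lambda=\bigoplus_i\C[[z^{-1}]]\,e_i .\]
Then $\partial e_i=z^se_{i+1}+a_iz^{-1}e_i$. In an eigenbasis of the cyclic permutation, all diagonal entries of $\mathrm{diag}(a_1,a_2,a_3)$ are equal to the mean $\sigma-1$ of the $a_i$. So by 2.3 the module $\Lambda$ has a basis $(\epsilon_\omega)_{\omega^3=1}$ with
\begin{equation}
\partial\epsilon_\omega=\big(\omega z^s+(\sigma-1)z^{-1}\big)\epsilon_\omega .
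\end{equation}

\begin{lem}
The connection $V$ is irreducible.
\end{lem}

\pf The three lines in (1) are pairwise non-isomorphic, so every subconnection of $\hat V$ is a sum of some of them. Let $\xi$ be a root of unity of order $3(s+1)$. Since $\sum(m_i+1)=3(s+1)$, the substitution $z\mapsto\xi z$ lifts to a symmetry of $V$ which rescales the $v_i$. It permutes the three lines cyclically. A subconnection of rank two therefore meets its image in a subconnection of rank one.

It remains to exclude a vector $v\in V\setminus\{0\}$ with $\partial v=qv$ and $q\in\C[z]$. Such a vector has the form $c\,\epsilon_\omega$, and (1) shows that $c$ has degree $1-\sigma$ in $z$. Hence $v\in z^{1-\sigma}\Lambda$. The $v_3$-coordinate of $v$ is then a polynomial of negative degree, so it vanishes. Comparing the coefficients of $v_3$ and then of $v_2$ in $\partial v=qv$ gives $v=0$, a contradiction.\epf

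Let $R=\C[t,x_1,\ldots,x_s]$ and $R'=R[1/t]$. A subscript $R$ or $R'$ means that coefficients are taken in this ring. For example, $\Lambda_R=\bigoplus R[[z^{-1}]]e_i$. Put
\[ P=\sum_{j=1}^sx_jz^{j-1},\qquad Q=\sum_{j=1}^s\frac{x_jz^j}{j},\qquad \delta=t\partial+P .\]
The flat connection $\nabla=d+d(Q/t)-dt/(2t)$ on $V_{R'}$, where $d$ refers to the variables $t,x_1,\dots,x_s$, commutes with $\delta/t$. So it descends to
\[ \cM=V_{R'}/\delta V_{R'}. \]
One should think of the class of $v$ as the integral $t^{-1/2}\int v\,e^{Q/t}dz$.

For $v\in\hat V_{R'}$ we write $v=v_++v_-$, where $v_+$ is the polynomial part in the basis $v_1,v_2,v_3$. Consider the vector spaces
\begin{align*}
B&=\langle z^jv_i:\ 0\le j\le a_i\rangle,\\
U&=\langle z^{-j}v_2:\ 1\le j\le\sigma-1\rangle\oplus\langle z^{-j}v_3:\ 1\le j\le s+1\rangle ,
\end{align*}
of dimensions $3\sigma+1$ and $3\sigma$. From the values of the $a_i$ we get
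\begin{equation}
\hat V=V\oplus U\oplus z^{-s}\Lambda .
\end{equation}
Moreover, $v$ lies in $\Lambda$ if and only if $v_+\in B$ and the coefficient of $z^{-1}v_3$ in $v$ is zero.

For $\psi\in U_R$ let $\rho(\psi)\in R$ be the coefficient of $z^{-1}v_3$ in $\delta\psi$. Then
\begin{equation}
\rho(z^{1-\sigma}v_2)=t,\qquad \rho(z^{-j}v_3)=x_j\quad(1\le j\le s),
\end{equation}
and $\rho$ vanishes on the other basis vectors. Note that $(\delta\psi)_-\in\Lambda_R$ if $\rho(\psi)=0$. We define
\[ \cL=B_R\oplus\ker\rho,\qquad \iota:\cL\to\cM,\quad \iota(b,\psi)=[\,b+(\delta\psi)_+\,]. \]
By (3), $\cL$ is the sum of a free module and the module of syzygies of $(t,x_1,\ldots,x_s)$. It has rank $3s$, and $\cL[1/t]$ is free.

\begin{lem}
The map $\iota$ induces an isomorphism $\cL[1/t]\simeq\cM$.
\end{lem}

\pf We work over $R'$. The operator $\delta$ maps $z^k\Lambda$ to $z^{k+s}\Lambda$. On the graded pieces it induces $t$ times a cyclic permutation. Hence $\delta:z^k\Lambda\to z^{k+s}\Lambda$ is bijective for all $k$, and so is $\delta:\hat V\to\hat V$.

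By (2), any $v\in V$ can be written as $v=\delta(\chi+\psi+\eta)$ with $\chi\in V$, $\psi\in U$ and $\eta\in z^{-s}\Lambda$. Since $\delta\eta\in\Lambda$, the coefficient of $z^{-1}v_3$ gives $\rho(\psi)=0$. The polynomial part gives $[v]=\iota((\delta\eta)_+,\psi)$. This proves surjectivity.

Now assume that $b+(\delta\psi)_+=\delta\chi$ with $\rho(\psi)=0$ and $\chi\in V$. Then $\delta(\chi-\psi)=b-(\delta\psi)_-$ lies in $\Lambda$, so $\chi-\psi\in z^{-s}\Lambda$. By (2) we get $\chi=\psi=0$, and then $b=0$.\epf

Thus $\cL$ is a reflexive lattice in the connection $\cM$ on $\C^{s+1}$, which has poles along $t=0$. We will compare it with the canonical lattice by showing that a determinant of formal integrals is a unit.

We recall the formal method of stationary phase (compare \cite{ph}). Let $A$ be the ring of holomorphic functions on a polydisc in the variables $x_j$. Let $\zeta_0\in A$, $T=A[[t,\zeta-\zeta_0]]$, and $\hbar=t^k$ with $k\ge1$. Let $\Phi\in T$ be such that at $(t,\zeta)=(0,\zeta_0)$ the derivative $\partial_\zeta\Phi$ vanishes and $\partial_\zeta^2\Phi$ is a unit of $A$. In a suitable formal coordinate $\eta$ we have $\Phi=\hbar\phi-\eta^2/2$ with $\phi\in A((t))$. Termwise Gaussian integration defines
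\[ \int c\,e^{\Phi/\hbar}d\zeta=\hbar^{1/2}e^{\phi}G(c)\qquad(c\in T[1/t]), \]
where $G:T[1/t]\to A((t))$ is $A((t))$-linear. This integral vanishes on derivatives with respect to $\zeta$, and it commutes with differentiation in $t$ and the $x_j$. For $c\in T$, the series $G(c)$ lies in $A[[t]]$ and is congruent modulo $t$ to a fixed unit times $c(0,\zeta_0)$.

\begin{thm}
The lattice $\cL$ is diagonal at every point $(0,x)$ for which $P$ has degree $s-1$ and only simple roots.
\end{thm}

\pf Choose the polydisc about $x$ so small that this condition holds throughout. We define $3s$ linear forms $I:\cM\to A((t))$, each by a formula
\[ e^{\phi}I(v)=t^{-1/2}\int\theta(v)\,e^{Q/t}dz, \]
where $\theta$ is a solution of $V$, i.e.\ a $\C[z]$-linear map with $\theta(\partial v)=\theta(v)'$. Such a form vanishes on the image of $\delta$ and satisfies $I(\nabla v)=dI(v)+I(v)\,d\phi$.

First let $z_0\in A$ be one of the $s-1$ roots of $P$. Let $\theta$ run through a basis of the three-dimensional space of entire solutions. We integrate at $z_0$, with $\Phi=Q$ and $\hbar=t$. The resulting $3(s-1)$ forms map $V_R$ to $A[[t]]$. Modulo $t$ and up to units, they give the coordinates of $v$ at the roots of $P$.

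Next let $\omega^3=1$. By (1) there is a formal solution $\theta$, defined on all of $\hat V$, which kills the other two basis vectors and satisfies
\[ \theta(\epsilon_\omega)=z^{\sigma-1}\exp\big(\omega z^{s+1}/(s+1)\big). \]
We substitute $z=\zeta/t$. (The derivatives in $t$ at fixed $z$ and at fixed $\zeta$ differ by an exact form, so this preserves the formula for $I(\nabla v)$.) The total exponent becomes $\Phi/\hbar$ with $\hbar=t^{s+1}$ and
\[ \Phi=\frac{\omega\zeta^{s+1}}{s+1}+\sum_{j=1}^s\frac{x_jt^{s-j}\zeta^j}{j}. \]
Modulo $t$ we have $\partial_\zeta\Phi=\zeta^{s-1}(\omega\zeta+x_s)$, and we integrate at the simple root $\zeta_0=-x_s/\omega$. Since $\zeta$ is a unit of $T$, the substitution maps $R[[z^{-1}]]$ to $T$. The powers of $t$ coming from the prefactor, from $z^{\sigma-1}$, from $dz$ and from $\hbar^{1/2}$ add up to
\[ -\tfrac12-(\sigma-1)-1+\tfrac{s+1}2=0 .\]
So we get three more forms. They are defined on $\hat V_R$, vanish on $\delta\hat V_R$, and map $\Lambda_R$ to $A[[t]]$. Modulo $t$ and up to units, they give the coordinates of an element of $\Lambda_R$ modulo $z^{-1}\Lambda_R$.

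Let $(b,\psi)\in\cL$, and put
\[ v=b+(\delta\psi)_+\in V_R,\qquad \lambda=v-\delta\psi=b-(\delta\psi)_-\in\Lambda_R .\]
The last three forms take the same values on $v$ and on $\lambda$. Therefore the $3s$ forms define a map
\[ \mathbf I:\cL\otimes A[[t]]\longrightarrow A[[t]]^{3s}. \]
Since $x_s$ is a unit, $\rho$ is surjective over $A[[t]]$. So the source is free of rank $3s$, and forming $\ker\rho$ commutes with specialization.

We specialize to a point of the polydisc, with $t=0$. There $\delta$ is multiplication by $P$. Assume that $(b,\psi)$ is in the kernel of $\mathbf I$ at this point. The first $3(s-1)$ forms show that $v=P\chi$ for some $\chi\in V$. The last three show that $\lambda=P(\chi-\psi)$ lies in $z^{-1}\Lambda$. As $P$ has degree $s-1$, we get $\chi-\psi\in z^{-s}\Lambda$. By (2), $\chi=\psi=0$, and hence $b=0$.

So $\det\mathbf I$ is a unit, and the preimage of the standard basis is a diagonal basis.\epf

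Let $\cM_1$ be the restriction of $\cM$ to $t=1$. It is an algebraic connection on a trivial bundle over $\Aff^s$. By its definition, $\cM$ is the pullback of $\cM_1$ by $(x_1/t,\ldots,x_s/t)$, twisted by the connection $d-dt/(2t)$ of rank one.

\begin{lem}
Let $\Gamma$ be a smooth connected algebraic curve and $y$ a non-constant regular function on $\Gamma$. Then the pullback of $\cM_1$ by $(y,0,\ldots,0)$ is irreducible as an algebraic connection.
\end{lem}

\pf The restriction of $\cM_1$ to the $x_1$-axis is $V[x_1]/(\partial+x_1)V[x_1]$. This is the Fourier transform of $V$: the underlying space is $V$, with $x_1$ acting as $-\partial$ and $\partial_{x_1}$ acting as $z$. So it is irreducible by 4.1.

The rest is a standard argument (compare \cite{ka}). The Picard--Vessiot field of this connection is generated over $\C(x_1)$ by entire functions. An element of it which is algebraic over $\C(x_1)$ is single-valued, hence rational. The Picard--Vessiot field is therefore linearly disjoint from the finite extension $\C(\Gamma)$. So pullback does not change the differential Galois group, and it preserves irreducibility.\epf

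\section{Syzygies}

In this section $S$ is either the local ring $\cO=\cO_{\C^n,0}$ with a non-zero element $f$ of its maximal ideal $\m$, or the graded ring $\C[t,x_1,\ldots,x_n]$ with $f=t$. We assume $n\geq2$. All modules are finitely generated, and in the second case all modules and maps are graded.

We write $N\sim N'$ if $N$ and $N'$ become isomorphic after adding free modules. The $i$-th module of syzygies $\Omega^iC$ of a module $C$ is well defined up to $\sim$. By the horseshoe lemma, an exact sequence $0\to C_1\to C_2\to C_3\to0$ gives an exact sequence of $i$-th syzygies. It splits if $\Omega^iC_3$ is free. Hence
\begin{equation}
\Omega^iC_1\sim\Omega^iC_2\quad\mbox{if $C_3$ has projective dimension at most $i$.}
\end{equation}
It is classical that every second syzygy is equivalent to $\Omega^2(S/I)$ for an ideal $I$; see \cite{br} for a stronger result. We need a version in which $I$ contains a power of $f$.

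\begin{lem}
Let $N$ be a reflexive module such that $N[1/f]$ is projective. Then $N\sim\Omega^2C$, where $C$ is killed by a power $f^m$, $m\geq1$, and by a non-unit $g$ which is coprime to $f$. In the graded case $g$ can be taken homogeneous of degree $m$.
\end{lem}

\pf Dualizing a presentation of the dual of $N$, we get an exact sequence $0\to N\to E\to N_1\to0$ with $E$ free, $N_1$ torsion free and $N_1[1/f]$ projective. As $N_1$ has a finite free resolution, $N_1[1/f]$ is stably free. After adding a free module to $E$ and $N_1$, we may assume that $N_1[1/f]$ is free. Then $N_1$ embeds in a free module $E'$ so that $C=E'/N_1$ is killed by a power of $f$. We have $\Omega^2C\sim N$.

Suppose that $(q)$ lies in the support of $C$ for a prime factor $q$ of $f$. It is then an associated prime, so there is a module $N_2$ with $N_1\subset N_2\subset E'$ and $N_2/N_1\simeq S/(q)$, up to a shift. By (4) we have $\Omega^1N_2\sim\Omega^1N_1$. So we may replace $C$ by $E'/N_2$, which lowers the length at $(q)$. After finitely many steps the annihilator of $C$ is contained in none of the ideals $(q)$, and prime avoidance gives $g$. In the graded case we replace $g$ by a power and let $m$ be its degree.\epf

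\begin{lem}
In the local case, let $N,m,g$ be as in 5.1, and put $F=f^m$. There are an integer $e\ge1$ and an ideal $I$ with $\Omega^2(\cO/I)\sim N$ which is generated by $F^e$, $g^e$ and elements of $\m\cdot(F,g)^e$.
\end{lem}

\pf Let $c_1,\ldots,c_{e-1}$ be a minimal system of generators of $C$, and put $c_0=c_e=0$ and $J=(F,g)^e$. Since $F,g$ is a regular sequence, $J/(F,g)J$ is free over $\cO/(F,g)$ with basis $F^{e-j}g^j$, $0\le j\le e$. So there is a surjection $J\to C$ which sends $F^{e-j}g^j$ to $c_j$. Let $I$ be its kernel. By minimality, $I$ has generators of the stated form.

The module $\cO/J$ has a filtration with quotients $\cO/(F,g)$, so its projective dimension is two. Now apply (4) to $0\to C\to\cO/I\to\cO/J\to0$.\epf

\begin{lem}
In the graded case, let $N$ be as in 5.1. There are an integer $\kappa$ and homogeneous polynomials $g_i$ of degrees $d_i>0$, not divisible by $t$, such that the ideal $I=\sum_i(t^{d_i},g_i)$ satisfies $\Omega^2(S/I)\sim N(-\kappa)$.
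\end{lem}

\pf Take $C,m,g$ from 5.1. Choose homogeneous generators $c_1,\ldots,c_k$ of $C$, with $k\ge1$, of degrees $\nu_1\ge\ldots\ge\nu_k$. For a large integer $e$ put
\[ \alpha_j=m(e-j)-\nu_1+\nu_j,\qquad \beta_j=e-k-1+j\qquad(1\le j\le k), \]
and $(\alpha_0,\beta_0)=(me,0)$, $(\alpha_{k+1},\beta_{k+1})=(0,e)$. Then $\alpha_j-\alpha_{j+1}\ge m$ and $\beta_{j+1}>\beta_j$ for $0\le j\le k$. The elements $y_j=t^{\alpha_j}g^{\beta_j}$ have degree at least $me$. For $1\le j\le k$ the degree is $\nu_j+\kappa$, with $\kappa$ independent of $j$.

Let $J$ be the ideal generated by the $y_j$. The ring $S$ is flat over $\C[t,g]$. So the relations among the $y_j$ are freely generated by
\[ g^{\beta_{j+1}-\beta_j}y_j=t^{\alpha_j-\alpha_{j+1}}y_{j+1}, \]
as for a monomial ideal in two variables. Their coefficients kill $C$. Hence there is a surjection $J\to C(-\kappa)$ which sends $y_0$ and $y_{k+1}$ to $0$ and the other $y_j$ to $c_j$. Its kernel $I$ satisfies $\Omega^2(S/I)\sim N(-\kappa)$ by (4).

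The ideal $I$ contains $t^{me}$ and $g^e$, and it has no non-zero element of degree less than $me$. Choose homogeneous generators $g_i$ of $I$, with $g^e$ among them. If some $g_i$ is divisible by $t$, add $g^ex_1^{d_i-me}$ to it. All $t^{d_i}$ lie in $I$, so $I$ has the required form.\epf

\section{Canonical lattices via syzygies}

We can now describe the germs of canonical lattices.

\begin{thm}
Let $D=\{f=0\}$ be a reduced hypersurface germ in $(\C^n,0)$, $n\ge2$. For a finitely generated $\cO$-module $N$ the following conditions are equivalent:

{\rm i)} $N$ is reflexive and $N[1/f]$ is projective.

{\rm ii)} $N\sim L(M)$ for a germ of a connection $M$ with poles along $D$.

{\rm iii)} $N\oplus\cO^a\simeq L(M)$ for some $a\ge0$ and an irreducible germ of a connection $M$ with poles along $D$.
\end{thm}

\pf Clearly iii) implies ii), and ii) implies i) by Malgrange's theorem. Assume i), and take $F,g,e,I$ from 5.2. Adding zeros to the list of generators, we can write
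\[ I=(F^e,g^e,g_2,\ldots,g_{s-1}),\qquad g_j\in\m\cdot(F,g)^e, \]
where $s\ge4$ is even and $3s$ is at least the rank of $N$. Put $g_s=c\,g^{e+1}$ with $c\in\C^\times$. This element lies both in $I$ and in $\m\cdot(F,g)^e$.

Consider the polynomial $P_0=g^e+g_2z+\ldots+g_{s-1}z^{s-2}$ over the function field of a component of $D$. Its constant term is not zero. So $P_0+g_sz^{s-1}$ can have a multiple root only if $-g_s$ is a critical value of the non-constant rational function $P_0/z^{s-1}$. This excludes finitely many $c$. We choose $c$ so that the roots are simple for every component of $D$.

On a small neighbourhood $X$ of the origin define
\[ h=(F^e,g^e,g_2,\ldots,g_s):X\longrightarrow\C^{s+1},\qquad M=h^*\cM , \]
and put $L=(B\otimes\cO_X)\oplus\ker(h^*\rho)$. This sheaf is reflexive. Outside the zero set of $I$, which lies in $D$, the map $h^*\rho$ is surjective, so that $L=h^*\cL$ there. For the same reason $L(*D)=M$. By the choice of $c$, Theorem 4.3 and Lemma 2.2 show that $L=L(M)$.

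By (3) the image of $h^*\rho$ is $I$. Hence $L(M)\sim\Omega^2(\cO/I)\sim N$. Free summands cancel over a local ring, and the rank of $L(M)$ is at least that of $N$. So $L(M)\simeq N\oplus\cO^a$.

It remains to show that $M$ is irreducible. A twist of rank one does not affect this, so we may replace $M$ by the pullback of $\cM_1$ under
\[ \bar h=(g^e/F^e,\ g_2/F^e,\ldots,g_s/F^e). \]
Put $w=g/F$. The first component of $\bar h$ is $w^e$. The others are polynomials in $w$ with coefficients in $\m$.

Let $M'$ be a subconnection of rank $r$. With respect to a polynomial basis of $\cM_1$, it defines a meromorphic map $\gamma$ from $X$ to the Grassmannian of $r$-planes in $\C^{3s}$. After shrinking $X$, choose a projective modification $\pi:\tilde X\to X$, with $\tilde X$ smooth, which dominates the blow-up of $(F,g)$ and on which $\gamma$ is holomorphic. Then $w$ is a holomorphic map $\tilde X\to\PP^1$. On the open set $w\ne\infty$ the map $\bar h$ is holomorphic, and $\gamma$ defines a subbundle of $\bar h^*\cM_1$. This subbundle is horizontal on a dense open set, hence wherever $w\ne\infty$.

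Since $F,g$ is a regular sequence in $\m$, the fibre of the blow-up over the origin is all of $\PP^1$. So the projective variety $\pi^{-1}(0)$ contains an irreducible curve on which $w$ is not constant. Let $\bar\Gamma$ be its normalization, and let $\Gamma\subset\bar\Gamma$ be the part where $w\neq\infty$. The restriction of $\gamma$ to $\bar\Gamma$ is algebraic because $\bar\Gamma$ is compact, and $\bar h=(w^e,0,\ldots,0)$ on $\Gamma$. We obtain an algebraic subconnection of rank $r$ of the connection in 4.4. Therefore $r=0$ or $r=3s$.\epf

\begin{cor}
Let $Z\subset D$ be an analytic germ of codimension at least three in $\C^n$. Then there is an irreducible connection with poles along $D$ whose canonical lattice fails to be locally free exactly along $Z$. Moreover, canonical lattices of irreducible connections have every depth between $2$ and $n$.
\end{cor}

\pf For the first assertion take $N=\Omega^2\cO_Z$. For the second take $N=\Omega^2(\cO/\mathfrak a)$, where $\mathfrak a$ is generated by a regular sequence of length $k$ starting with $f$, and $2\le k\le n$. This module has depth $n-k+2$.\epf

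The definition of $L(M)$ depends on a choice of representatives for the exponents modulo $\Z$, and one might hope that another choice restores local freeness. It does not. In our examples all exponents are integers, so another choice replaces $L(M)$ by the isomorphic lattice $f^kL(M)$ for some $k\in\Z$.

Finally we turn to the global question. An algebraic flat connection on $\Aff^n$ is a connection on $\PP^n$ with poles along the hyperplane $t=0$. If it is regular, it is trivial, and so is its canonical lattice. In the irregular case, every stable class of vector bundles in the sense of Horrocks \cite{ho} occurs up to a twist.

\begin{thm}
Let $\cF$ be a reflexive sheaf on $\PP^n$, $n\ge2$, which is locally free on $\Aff^n$. Then there are an algebraic flat connection $M$ on $\Aff^n$ and an integer $\kappa$ such that $L(M)$ and $\cF(-\kappa)$ become isomorphic after adding direct sums of line bundles.
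\end{thm}

\pf Apply 5.3 to $N=\bigoplus_kH^0(\PP^n,\cF(k))$. Let $W_i$ be the pullback of $W$ by $w=g_i/t^{d_i}$. Substitute $(t^{d_i},g_i)$ for $(t,x)$ in 3.1. The three sections become homogeneous of degrees $-2d_i,d_i,d_i$. So they define a lattice $\cO(2d_i)\oplus\cO(-d_i)^2$ in $W_i$, on which $p$ is given by $(0,t^{d_i},g_i)$.

Let $M$ be the kernel of the sum of the maps $p$ on $\bigoplus W_i$, and let $L$ be its intersection with the sum of these lattices. Then $L$ is reflexive. As in the proof of 3.2, it is diagonal at the points of the hyperplane $t=0$ where no $g_i$ vanishes. Hence $L=L(M)$. By construction, $L$ is the sheaf associated to the kernel of a surjection from a graded free module onto $I$. This kernel is $\Omega^2(S/I)\sim N(-\kappa)$.\epf

For instance, the connection of Theorem 3.2 comes from $\Aff^2$, and its canonical lattice on $\PP^2$ is $\Omega^1_{\PP^2}\oplus\cO(2)^2\oplus\cO(-1)$.

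Our constructions add many free summands, and they do not decide which modules occur without them. In particular, we do not know whether five is the smallest rank in which local freeness can fail along a smooth divisor.

\end{document}
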